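\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{mainthm}{Theorem \ref{T:Main}}
\newtheorem*{secondthm}{Theorem \ref{T:Unfolding}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\heading}[1]{\vskip10pt\noindent\textbf{#1}\par\nopagebreak\vskip2pt}
\newcommand{\step}[1]{\vskip10pt\noindent #1\par\nopagebreak\vskip3pt}

\begin{document}

\title{Ergodic Measure Realization for Arational Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transverse measures on a surface lamination have two analogs for a tree in the boundary of Outer space, the length measures and the dual currents. Bestvina, Gupta, and Tao asked whether uniqueness of one is equivalent to uniqueness of the other, and Bestvina, Field, and Kwak asked whether the two cones have equal dimension for every nongeometric arational tree. We answer both questions negatively in every rank $r\geq 3$. In fact the two dimensions can be prescribed independently: whenever $p,q\geq 1$ and $p+q\leq r$, we construct a nongeometric arational $F_r$-tree with exactly $p$ ergodic length measures and exactly $q$ ergodic dual currents.
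\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group of rank $r$ and let $CV_r$ be Culler-Vogtmann Outer space. This paper gives a realization theorem for two numerical invariants of a tree in $\partial CV_r$, namely its number of ergodic length measures and its number of ergodic dual currents. (Measures and currents are always counted up to scaling.) Both generalize one classical invariant of surface laminations, and the problem is to decide how they are related.

We begin with the surface picture, although the proofs do not use it. A minimal filling lamination carries a finite-dimensional simplex of projective transverse measures, and this simplex need not be a point \cite{k77,g09}. A transverse measure can be read in two ways. It is an invariant measure on the set of leaves, that is, a geodesic current. It is also an invariant way of assigning lengths to the arcs of the dual $\R$-tree. The two readings agree because a transversal to the lamination is at once a set of leaves and an arc of the tree.

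For free groups, the role of minimal filling laminations is played by the \emph{arational} trees. Once their metrics are forgotten, these are the points of the Gromov boundary of the free factor complex \cite{br15,h12}. Here the two readings give different objects. An arational tree $T$ has a cone $\mathcal D(T)$ of invariant length measures and a cone $\mathcal C(T)$ of currents supported on its dual lamination. One calls $T$ \emph{uniquely ergometric} if $\mathcal D(T)$ is a ray and \emph{uniquely ergodic} if $\mathcal C(T)$ is a ray. If $T$ comes from a surface with one boundary component, the cones differ only by the current of the boundary curve. For the other arational trees no identification is available.

Each cone has been studied separately. Both are finite-dimensional, by Guirardel \cite{g00} and by Coulbois and Hilion \cite{ch16}; see also \cite{npr14}. Martin \cite{m97} found a geometric example, not of surface type, which is not uniquely ergometric, and Mann and Reynolds \cite{mr13} gave nongeometric examples with more than one measure. Bestvina, Gupta, and Tao \cite{bgt22} constructed a nongeometric arational tree of rank $7$ for which both cones have dimension $2$. Bestvina, Field, and Kwak \cite{bfk24} proved that, for $r\geq 5$, the largest number of ergodic currents dual to an arational tree lies in $[2r-6,2r-1]$, and gave a similar estimate for length measures. The comparison of the two cones is recorded as open in the introductions of the last two papers:

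\begin{qst}[\cite{bgt22}, \cite{bfk24}]\label{Q:Main}
Is a nongeometric arational tree uniquely ergodic precisely when it is uniquely ergometric? More generally, do $\mathcal D(T)$ and $\mathcal C(T)$ have the same dimension for every such tree?
\end{qst}

We show that neither dimension determines anything about the other.

\begin{thm}\label{T:Main}
Let $r\geq 3$, and let $p,q\geq 1$ satisfy $p+q\leq r$. There is a free, nongeometric, arational tree $T\in\partial CV_r$ with exactly $p$ ergodic length measures and exactly $q$ ergodic dual currents.
\end{thm}

Taking $(p,q)=(1,2)$ and $(2,1)$ shows that both implications in Question \ref{Q:Main} fail in every rank $r\geq 3$. Rank $2$ is not in question, since there all arational trees come from the one-holed torus. As the rank varies, every pair of positive integers is realized. The inequality $p+q\leq r$ is only a sufficient condition, and we do not determine all the pairs occurring in a fixed rank.

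The same examples show that a theorem of Masur \cite{m82} has no literal analog in Outer space. That theorem says that a Teichm\"uller ray with uniquely ergodic vertical foliation converges in the Thurston compactification. A nonconvergent unfolding path was constructed in \cite{bgt22}, in rank $7$ and with a lamination that is not uniquely ergodic.

\begin{thm}\label{T:Unfolding}
For $r,p,q$ as in Theorem \ref{T:Main}, there is an unfolding sequence in $CV_r$ whose lamination carries exactly $q$ ergodic currents and which has exactly $p$ accumulation points in $\partial CV_r$. In particular, in every rank $r\geq 3$, some unfolding sequence with uniquely ergodic lamination does not converge.
\end{thm}

Our method comes from Pfaff's realization of index lists in $Out(F_3)$ \cite{p13}. There one writes down a train track map with the desired combinatorics, and certifies it by checking three things: the transition matrix is Perron-Frobenius, the local Whitehead graphs are connected, and there are no periodic Nielsen paths. The Full Irreducibility Criterion of \cite{p15} then applies, and the index is read from the gates. A single map cannot produce more than one measure, so we apply the three tests to an infinite sequence of maps sharing one gate structure. They then certify that the limit tree is arational, and the index shows that it is nongeometric.

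Several other ingredients have precedents. Our form of the Nielsen path test is modeled on the legalizing maps of Coulbois and Lustig \cite{cl15}. The passage from Whitehead graphs to indecomposability follows the stationary case in \cite{bfh97,ch12}. The description of measures and currents by sequences of vectors is from \cite{npr14}, and the use of a folding sequence together with the unfolding sequence of its inverses is from \cite{bgt22}. Rapidly growing exponents are used in \cite{k77,g09,llr18}. What is new is a family of automorphisms in which the two counts are governed by different letters of a single word. The length measures and the currents solve linear recurrences whose coefficients appear in opposite orders, and the position of the first large coefficient decides the number of extremal solutions.

\section{Definitions and Background}\label{S:Dfs}

\heading{Trees and length measures.}

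A \emph{tree} is an $\R$-tree $T$ with a minimal isometric action of $F_r$, and $\|z\|_T$ is the translation length of $z\in F_r$. Points of $CV_r\cup\partial CV_r$ are projective classes of trees, topologized by their translation length functions. A tree in $\partial CV_r$ is \emph{arational} if every proper free factor acts freely and discretely on its minimal subtree. A tree is \emph{geometric} if it is dual to a measured foliation on a finite $2$-complex. It is \emph{indecomposable} if, for all nondegenerate arcs $I$ and $J$, there are $z_1,\dots,z_m\in F_r$ such that $J\subset\bigcup z_iI$ and each $z_iI\cap z_{i+1}I$ is nondegenerate.

A \emph{length measure} on $T$ assigns a finite Borel measure to each compact arc, compatibly with restriction and with the action. The length measures form a convex cone $\mathcal D(T)$, whose extremal rays are the \emph{ergodic} length measures.

\heading{Laminations and currents.}

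Let $R$ be the rose with oriented petals $x_1,\dots,x_r$, which we identify with a basis of $F_r$. A bar denotes reversal of orientation. A \emph{lamination} is a nonempty, closed, $F_r$-invariant set of unoriented lines, called \emph{leaves}, in the universal cover $\widetilde R$. The \emph{dual lamination} of $T$ is
\[
L(T)=\bigcap_{\epsilon>0}\overline{\{\text{axis of $z$ in $\widetilde R$} \;:\; z\neq 1,\ \|z\|_T<\epsilon\}}.
\]

A \emph{current} is an $F_r$-invariant Radon measure $\nu$ on the space of lines. It is determined by the numbers $\langle u,\nu\rangle$, where $u$ is a nontrivial reduced word and $\langle u,\nu\rangle$ is the measure of the set of lines containing a fixed lift of $u$. For a reduced path or cyclically reduced loop $\gamma$, we let $\langle u,\gamma\rangle$ be the number of occurrences of $u$ and $\bar u$ in $\gamma$. For a loop, these numbers define its \emph{counting current}. Automorphisms of $F_r$ act linearly and continuously on currents. The currents supported on $L(T)$ are called \emph{dual} to $T$. They form a convex cone $\mathcal C(T)$, whose extremal rays are the \emph{ergodic} dual currents.

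\heading{Train track families.}

The $2r$ \emph{directions} of $R$ are its oriented edges. A \emph{turn} is an unordered pair of distinct directions, and a path $e_1e_2$ \emph{takes} the turn $\{\bar e_1,e_2\}$. A \emph{gate structure} is a partition of the directions into \emph{gates}. We always require that $x_i$ and $\bar x_i$ lie in different gates. A turn is \emph{illegal} if its directions lie in one gate and \emph{legal} otherwise. A reduced path is legal if it takes only legal turns. Thus every petal is a legal loop, and every legal path extends to a legal ray.

A \emph{train track family} for a gate structure is a set $\mathcal F$ of homotopy equivalences $h\colon R\to R$ with two properties. First, $h$ fixes the vertex and sends each edge to a nontrivial legal edge path. Second, the map $Dh$, which takes a direction to the first edge of its image, permutes the gates. Any composition of members of $\mathcal F$ then sends legal paths to legal paths.

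The following are the hypotheses of the Full Irreducibility Criterion, adapted to families.

\begin{itemize}
\item[(PF)] There is an $m$ such that each composition of $m$ members of $\mathcal F$ maps every edge over every edge.
\item[(W)] There is an edge $e$ such that, for each $h\in\mathcal F$, the turns taken by $h(e)$ are the edges of a connected graph on the set of all $2r$ directions.
\item[(N)] There is an $m$ with the following property. Let $h$ be a composition of $m$ members of $\mathcal F$, and let $\alpha,\beta$ be legal rays whose initial directions form an illegal turn. Then $h(\alpha)$ and $h(\beta)$ have a finite maximal common initial segment, and they separate at a legal turn.
\end{itemize}

Under (PF), the number of times that a composition of $t$ members maps any edge over any edge tends to infinity with $t$.

An \emph{unfolding sequence} is a sequence $\cdots\to X_2\to X_1\to X_0$ of marked metric graphs and marking-preserving maps, all of whose compositions are locally isometric on edges. Its \emph{lamination} consists of the lines each of whose finite subpaths occurs in the image in $X_0$ of an edge of some $X_t$.

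\heading{Structure theorems.}

We quote three results.

\begin{thm}[{\cite[Theorem 1.1]{r12}}]\label{T:Reynolds}
A tree in $\partial CV_r$ is arational if and only if it is free and indecomposable, or is dual to an arational measured lamination on a surface with one boundary component.
\end{thm}

\begin{thm}[{\cite{r11,chr15}; see \cite[Proposition 4.2(i)]{br15}}]\label{T:CHR}
Let $T\in\partial CV_r$ be free and indecomposable. The non-isolated leaves of $L(T)$ form a minimal lamination $L'(T)$. The remaining leaves fall into finitely many orbits, and none of them is periodic.
\end{thm}

\begin{thm}[{\cite[Theorem III.2]{gl95}}]\label{T:GL}
Let $F_r$ act freely on the tree $T$. The sum of $\operatorname{valence}(x)-2$ over the orbits of branch points $x$ is at most $2r-2$, with equality if and only if $T$ is geometric.
\end{thm}

\section{Verification Procedures}\label{S:Ver}

This section reduces Theorem \ref{T:Main} to computations with words. We fix a train track family $\mathcal F$ satisfying (PF), (W), and (N), and a sequence $h_1,h_2,\dots$ of its members.

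\heading{Verifying arationality.}

Let $\Phi_t$ be the automorphism induced by $h_t\circ\cdots\circ h_1$, with $\Phi_0$ the identity. Let $T_t$ be a copy of $\widetilde R$ on which $z\in F_r$ acts as $\Phi_t(z)$. The map $h_t$ lifts to an equivariant surjection $T_{t-1}\to T_t$ which is bijective on vertices.

A \emph{length vector} is a sequence $\ell=(\ell_t)_{t\geq0}$ of nonnegative functions on the petals satisfying
\[
\ell_{t-1}(e)=\sum_{e'}\langle e',h_t(e)\rangle\,\ell_t(e')\qquad(t\geq1).
\]
By (PF), every length vector has $\ell_t(e)\to0$, and a nonzero length vector has all entries positive. Fix a nonzero length vector $\ell$. We give $T_t$ the metric $\ell_t$ and parametrize the maps to be isometric on edges. They are then isometric on all legal paths.

\begin{lem}\label{L:Legal}
For any two points of $T_s$ there is a $t\geq s$ such that their images in $T_t$ are joined by a legal path.
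\end{lem}

\begin{proof}
The arc between the points is a concatenation of finitely many legal paths. By induction it suffices to treat two legal paths meeting at an illegal turn. Extend them to legal rays $\alpha,\beta$ issuing from that turn. By (N), the images of $\alpha$ and $\beta$ in some $T_t$ share a finite segment, and what remains of them forms a legal line. The arc between the images of our two points lies in that line or in one of the two image rays.
\end{proof}

Let $T$ be the direct limit of the sets $T_t$. By Lemma \ref{L:Legal}, any finite subset of $T$ lifts to a subset of some $T_t$ whose points are pairwise joined by legal paths. The lengths of these paths do not change afterward. They define a metric making $T$ an $\R$-tree, and each map $T_t\to T$ is onto and isometric on legal paths.

\begin{prop}\label{P:Arational}
The tree $T$ lies in $\partial CV_r$ and is free, indecomposable, and arational. If the number $k$ of gates satisfies $3\leq k<2r$, then $T$ has one orbit of branch points, of valence $k$, and is nongeometric.
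\end{prop}

\begin{proof}
An element fixing a point of $T$ fixes a point of some $T_t$, so the action is free. Each edge of $T_0$ lies on the legal axis of a conjugate of some $x_i$. Hence $T$ is a union of axes, and the action is minimal.

Given $z\neq1$, apply Lemma \ref{L:Legal} to a vertex $v$ and to $z^2v$. It shows that the axis of $z$ in $T_t$ is legal for large $t$. Thus $\|z\|_{T_t}=\|z\|_T$ for large $t$, and $T$ is the limit of the $T_t$. Moreover,
\begin{equation}\label{E:Short}
\|\Phi_t^{-1}(x_i)\|_T=\ell_t(x_i)\longrightarrow0,
\end{equation}
so $T$ is not simplicial and lies in $\partial CV_r$.

Let $I,J\subset T$ be nondegenerate arcs. The arc $I$ lifts to a legal path and edge lengths tend to zero, so $I$ contains the image of an edge of some $T_s$. By (PF) it contains the image of an edge of some $T_{t-1}$ labeled by the edge $e$ of (W). It therefore contains the image of a path $\gamma\subset T_t$ labeled $h_t(e)$.

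The group is transitive on the vertices of $T_t$. So any two edges of $T_t$ forming a turn of a type taken by $h_t(e)$ lie in a common translate of $\gamma$. By (W), any two edges at a vertex, and hence any two edges of $T_t$, are joined by a chain of translates of $\gamma$ in which consecutive terms share an edge. The arc $J$ is covered by the images of finitely many edges of $T_t$. Concatenating chains through these edges proves that $T$ is indecomposable. By Theorem \ref{T:Reynolds} it is arational.

A tripod in $T$ lifts isometrically to some $T_t$, so branch points are images of vertices, and these form one orbit. Every direction at the image of a vertex is represented by a direction at that vertex in some $T_t$. Directions in different gates remain distinct in $T$. Directions in one gate stay in one gate, so by (N) they are eventually identified. Since the gates are permuted at each step, the valence is $k$. As $k-2<2r-2$, Theorem \ref{T:GL} shows that $T$ is nongeometric.
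\end{proof}

\heading{Computing length measures.}

The next two propositions are versions of results in \cite{npr14,bgt22}. We include the proofs, which are short in our setting.

\begin{prop}\label{P:Length}
The cone $\mathcal D(T)$ is linearly isomorphic to the cone of length vectors. The isomorphism records the measures of the images in $T$ of the edges of the trees $T_t$.
\end{prop}

\begin{proof}
By (PF), the image of an edge of $T_0$ contains infinitely many points of each orbit. Since length measures are invariant and finite on arcs, they have no atoms. The measures of the images of edges therefore form a length vector. This vector determines the measure, because every arc of $T$ lifts to a legal path, and the edges of the later trees subdivide that path arbitrarily finely.

Conversely, let $\ell'$ be a length vector. In an edge of $T_s$, the points that map to a vertex of some later $T_t$ are dense. The vector $\ell'$ assigns masses additively to the intervals between such points. Since $\ell'_t\to0$, this assignment extends uniquely to a Borel measure without atoms. The resulting measures are $F_r$-invariant, and the maps $T_s\to T_t$ preserve them on legal paths. To measure an arc of $T$, lift it to a legal path. Two such lifts have the same image in a later $T_t$, so the result is well defined. It is a length measure with vector $\ell'$.
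\end{proof}

\heading{Computing dual currents.}

Suppose in addition that each $h_t$ has a homotopy inverse $g_t$, relative to the vertex, and that the $g_t$ belong to a train track family satisfying (PF). This second family has its own gate structure. Put $G_t=g_1\circ\cdots\circ g_t$, so that $G_t$ induces $\Phi_t^{-1}$. Let $\Lambda$ be the lamination consisting of the lines each of whose finite subpaths occurs, in one of its orientations, in some $G_t(e)$.

A \emph{weight vector} is a sequence $(\nu_t)_{t\geq0}$ of nonnegative functions on the petals satisfying
\[
\nu_{t-1}(e')=\sum_{e}\langle e',g_t(e)\rangle\,\nu_t(e)\qquad(t\geq1).
\]
The sum $\sum_e\nu_t(e)\,|G_t(e)|$ is independent of $t$, where $|\cdot|$ is word length. Hence $\sum_e\nu_t(e)\to0$ by (PF).

\begin{prop}\label{P:Currents}
A current is dual to $T$ if and only if it is supported on $\Lambda$. The cone $\mathcal C(T)$ is linearly isomorphic to the cone of weight vectors.
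\end{prop}

\begin{proof}
The loop $G_t(x_1)$ is legal for the second gate structure, so it is cyclically reduced. It represents $\Phi_t^{-1}(x_1)$. By (PF), it crosses any given path $G_s(e)$ once $t$ is large. Together with \eqref{E:Short}, this gives $\Lambda\subset L(T)$.

The orbit of a nonperiodic line meets the compact set of lines through a fixed vertex in infinitely many points. So a nonperiodic line is not an atom of any current, and its orbit has an accumulation point. By Theorem \ref{T:CHR}, the first fact shows that every dual current is supported on $L'(T)$. The second shows that $\Lambda$ meets $L'(T)$, and hence contains it by minimality. This proves the first statement.

Define $\Lambda_t$ in the same way as $\Lambda$, using the sequence $g_{t+1},g_{t+2},\dots$. Its leaves are legal, and $g_t$ maps $\Lambda_t$ into $\Lambda_{t-1}$ without cancellation. This map is onto: lift longer and longer segments of a leaf of $\Lambda_{t-1}$ and pass to a limit. Thus $\Phi_t(\Lambda)=\Lambda_t$, and each leaf of $\Lambda$ is canonically a concatenation of blocks $G_t(e)$ and their reverses.

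For a current $\nu$ supported on $\Lambda$, put $\nu_t(e)=\langle e,\Phi_t\nu\rangle$. As there is no cancellation, $(\nu_t)$ is a weight vector, and it depends linearly on $\nu$. An occurrence of a word $u$ in a leaf either lies in one block or contains a junction of blocks in its interior. Hence
\[
0\ \leq\ \langle u,\nu\rangle-\sum_e\langle u,G_t(e)\rangle\,\nu_t(e)\ \leq\ |u|\sum_e\nu_t(e).
\]
The right side tends to zero, so the weight vector determines $\nu$.

Conversely, let $(\nu_t)$ be a weight vector. Let $\sigma_t$ be the sum over the petals $e$ of $\nu_t(e)$ times the counting current of the loop $G_t(e)$. Petals are legal loops, so $\langle e,\Phi_s\sigma_t\rangle=\nu_s(e)$ for all $s\leq t$. The case $s=0$ shows that a subsequence of $(\sigma_t)$ converges to a current $\sigma$. By continuity, $\langle e,\Phi_s\sigma\rangle=\nu_s(e)$ for all $s$. If $u$ and $\bar u$ occur in none of the paths $G_t(e)$, then $\langle u,\sigma_t\rangle\leq|u|\sum_e\nu_t(e)\to0$. So $\sigma$ is supported on $\Lambda$.
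\end{proof}

\heading{Counting extremal solutions.}

In our examples, both kinds of vector will correspond to nonnegative solutions of a recurrence
\begin{equation}\label{E:Rec}
a_s=\sum_{d=1}^r c(s,d)\,a_{s+d}\qquad(s\geq0),
\end{equation}
with coefficients $c(s,d)\geq1$. Fix $k$ with $1\leq k\leq r$. Put $w_0=\dots=w_{r-1}=1$ and, for $t\geq r$,
\[
w_t=\sum_{d=1}^r c(t-d,d)\,w_{t-d},\qquad \epsilon_t=1-\frac{c(t-k,k)\,w_{t-k}}{w_t}.
\]
The sequence $(w_t)$ is nondecreasing and $0\leq\epsilon_t<1$. For a nonnegative sequence $a$ and $t\geq r$, define
\[
J_t(a)=\sum_{\substack{(s,d)\\ s<t\leq s+d}}w_s\,c(s,d)\,a_{s+d}.
\]
One can think of each summand as a flow from $s$ to $s+d$. Then $J_t$ is the total flow passing between $t-1$ and $t$, and $\epsilon_t$ is the share of the flow into $t$ that does not come from $t-k$.

\begin{lem}\label{L:Count}
Suppose that $\sum_t\epsilon_t<\infty$.
\begin{enumerate}
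\item The cone of nonnegative solutions of \eqref{E:Rec} is linearly isomorphic to $\R_{\geq0}^k$. Its extremal rays are spanned by solutions $a^{(j)}$ indexed by $j\in\Z/k\Z$.
\item Fix $j$. Suppose that for each large $t\equiv j\pmod k$ we have a nonnegative sequence $a^t=(a^t_0,\dots,a^t_{t+r})$ satisfying \eqref{E:Rec} for $s\leq t$. If $J_{t+1}(a^t)=1$ and $w_ta^t_t\to1$, then $a^t\to a^{(j)}$ termwise.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\geq r$, the flows into $u$ add up to $w_ua_u$. Hence, for every nonnegative sequence $a$,
\begin{gather}
J_{t+1}(a)-J_t(a)=w_t\Big(\sum_{d=1}^rc(t,d)\,a_{t+d}-a_t\Big),\label{E:Flux}\\
w_ta_t\ \leq\ J_t(a)\ \leq\ \sum_{u=t}^{t+r-1}w_ua_u.\label{E:Bounds}
\end{gather}
The flow from $u-k$ to $u$ equals $(1-\epsilon_u)w_ua_u$, and it contributes to $J_t$ exactly when $t\leq u<t+k$. So we also have
\begin{equation}\label{E:Approx}
\Big|J_t(a)-\sum_{u=t}^{t+k-1}w_ua_u\Big|\ \leq\ \sum_{u=t}^{t+r-1}\epsilon_uw_ua_u.
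\end{equation}
For $s\geq r$ let $\pi_s=\prod_{i\geq1}(1-\epsilon_{s+ik})$. Then $\pi_s>0$ and $\pi_s\to1$. If \eqref{E:Rec} holds at $s$, then $a_s\geq c(s,k)a_{s+k}$, which can be rewritten as
\begin{equation}\label{E:Mono}
\frac{w_sa_s}{\pi_s}\ \geq\ \frac{w_{s+k}a_{s+k}}{\pi_{s+k}}.
\end{equation}

Let $a$ be a nonnegative solution. By \eqref{E:Mono}, the limit $L_j(a)$ of $w_sa_s$ along $s\equiv j\pmod k$ exists for each $j$. By \eqref{E:Flux}, $J_t(a)$ is a constant $J(a)$, and \eqref{E:Approx} gives $J(a)=\sum_jL_j(a)$. We show that the linear map $L=(L_j)$ is a bijection onto $\R_{\geq0}^k$.

Suppose that $L(a)=L(a')$, and put $\delta_s=|a_s-a'_s|$. Then $\delta_s\leq\sum_dc(s,d)\delta_{s+d}$, so $J_t(\delta)$ is nondecreasing by \eqref{E:Flux}. On the other hand $w_s\delta_s\to0$, so $J_t(\delta)\to0$ by \eqref{E:Bounds}. Hence $J_t(\delta)=0$ and $\delta_t=0$ for all $t\geq r$. The recurrence now gives $a=a'$.

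Next consider sequences $a^t$ as in (2). By \eqref{E:Flux} and \eqref{E:Bounds}, we have $J_u(a^t)=1$ and $w_ua^t_u\leq1$ for $r\leq u\leq t$. The terms with $u<r$ are then bounded by the recurrence. So every subsequence has a further subsequence converging termwise, and the limit $a$ is a solution with $J(a)=1$. For $s\equiv j$ with $r\leq s\leq t$, inequality \eqref{E:Mono} gives $w_sa^t_s/\pi_s\geq w_ta^t_t/\pi_t$. In the limit, $w_sa_s\geq\pi_s$. Therefore $L_j(a)\geq1$, and $L(a)$ is the $j$th standard basis vector. By injectivity the limit is independent of the subsequence. We call it $a^{(j)}$.

Finally, such sequences exist for every $j$. Take $a^t_{t+r}=1/(w_tc(t,r))$ and $a^t_{t+1}=\dots=a^t_{t+r-1}=0$, and solve \eqref{E:Rec} downward. Then $J_{t+1}(a^t)=w_ta^t_t=1$. So $L$ is onto, and both statements follow.
\end{proof}

\begin{ex}\label{E:Rank3}
The smallest case of the construction in Section \ref{S:Main} already shows the asymmetry. On the rose with petals $x,y,z$, consider the mutually inverse maps
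\[
f_N=\begin{cases}x\mapsto y\\ y\mapsto z\\ z\mapsto y^{2N+1}zxz^2y^2\end{cases}
\qquad\qquad
g_N=\begin{cases}x\mapsto \bar y\,\bar x^{2N+1}z\,\bar x^2\bar y^2\\ y\mapsto x\\ z\mapsto y.\end{cases}
\]
Take $h_t=f_{N_t}$ for a rapidly growing sequence $(N_t)$. A length vector is determined by the numbers $a_s=\ell_s(z)$, and a weight vector by the numbers $b_s=\nu_s(x)$. They satisfy
\begin{align*}
a_s&=3a_{s+1}+(2N_{s+1}+3)\,a_{s+2}+a_{s+3},\\
b_s&=(2N_{s+1}+3)\,b_{s+1}+3b_{s+2}+b_{s+3}.
\end{align*}
The first recurrence almost decouples into its even and odd terms, and Lemma \ref{L:Count} applies with $k=2$. For the second it applies with $k=1$. The limit tree has two ergodic length measures and is uniquely ergodic.
\end{ex}

\section{Main Theorem}\label{S:Main}

\begin{mainthm}
\emph{Let $r\geq 3$, and let $p,q\geq 1$ satisfy $p+q\leq r$. There is a free, nongeometric, arational tree $T\in\partial CV_r$ with exactly $p$ ergodic length measures and exactly $q$ ergodic dual currents.}
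\end{mainthm}

\begin{proof}
We define a family of maps and the family of their inverses, check the hypotheses of Section \ref{S:Ver}, and count the solutions of the two resulting recurrences.

\step{THE MAPS:}

The hypothesis on $p$ and $q$ says that $2\leq q+1\leq r-p+1\leq r$. For $N\geq1$, define positive words in $x_2,\dots,x_r$ by
\[
U_N=x_2\,(x_{q+1}x_{r-p+1})^N\,x_r,\qquad V=x_r^2\,x_{r-1}^2\cdots x_2^2.
\]
Let $U_N^-$ and $V^-$ be obtained by lowering every index by one, and set
\[
f_N=\begin{cases}x_i\mapsto x_{i+1}&(1\leq i<r)\\ x_r\mapsto U_N\,x_1V\end{cases}
\qquad\qquad
g_N=\begin{cases}x_1\mapsto \overline{U_N^-}\;x_r\,\overline{V^-}\\ x_i\mapsto x_{i-1}&(1<i\leq r).\end{cases}
\]
Since $f_N(U_N^-)=U_N$ and $f_N(V^-)=V$, these maps induce mutually inverse automorphisms.

Let $m_i(N)$ be the number of occurrences of $x_i$ in $f_N(x_r)$, and put $m_{r+1}(N)=1$. Then
\begin{equation}\label{E:Mult}
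1\leq m_i(N)\leq5N\ \text{ for all $i$},\qquad
\begin{cases}m_i(N)\geq N&\text{if }i\in\{q+1,\,r-p+1\},\\ m_i(N)\leq3&\text{otherwise}.\end{cases}
\end{equation}
The path $g_N(x_1)$ crosses $x_i$ exactly $m_{i+1}(N)$ times, for $1\leq i\leq r$.

Choose integers $N_t$ with $N_1\geq2$ and $N_{t+1}\geq N_t^3$, and put $h_t=f_{N_t}$ and $g_t=g_{N_t}$. (From here on the subscript $t$ always refers to this sequence.) We will use that
\begin{equation}\label{E:Growth}
N_1\cdots N_{t-1}\leq N_t^{1/2},\qquad\text{and}\qquad\sum_tC^tN_t^{-1/6}<\infty\ \text{ for every }C>0.
\end{equation}

\step{THE GATES:}

For the maps $f_N$, take the gates to be $\{x_1,x_r\}$, $\{\bar x_1,\bar x_r\}$, and singletons. The direction map sends
\[
\{x_1,x_r\}\mapsto x_2\mapsto\cdots\mapsto x_r,\qquad\{\bar x_1,\bar x_r\}\mapsto\bar x_2\mapsto\cdots\mapsto\bar x_r,
\]
so it permutes the $2r-2$ gates. Positive words are legal. Hence the $f_N$ form a train track family.

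For the maps $g_N$, take the gates to be $\{x_1,\bar x_r\}$, $\{\bar x_1,x_r\}$, and singletons. The word $g_N(x_1)$ begins and ends with $\bar x_{r-1}$, so the direction map sends
\[
\{x_1,\bar x_r\}\mapsto\bar x_{r-1}\mapsto\cdots\mapsto\bar x_1,\qquad\{\bar x_1,x_r\}\mapsto x_{r-1}\mapsto\cdots\mapsto x_1.
\]
Again the gates are permuted. Each illegal turn involves $x_r$ or $\bar x_r$. The only turns of $g_N(x_1)$ involving these directions come from the subword $\bar x_1x_r\bar x_1$. They are $\{x_1,x_r\}$ and $\{\bar x_r,\bar x_1\}$, and both are legal for this gate structure. Hence the $g_N$ also form a train track family.

\step{CONDITIONS (PF) AND (W):}

Under the maps $f_N$, every edge is carried to $x_r$ in fewer than $r$ steps, and $f_N(x_r)$ crosses every edge, including $x_r$. So (PF) holds with $m=r$. The same argument applies to the maps $g_N$, with $x_1$ in place of $x_r$.

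The word $V$ takes the turns $\{\bar x_i,x_i\}$ for $2\leq i\leq r$ and $\{\bar x_i,x_{i-1}\}$ for $3\leq i\leq r$. These connect all directions other than $x_1$ and $\bar x_1$. The subword $x_rx_1x_r$ of $f_N(x_r)$ takes $\{\bar x_r,x_1\}$ and $\{\bar x_1,x_r\}$. So the family $\{f_N\}$ satisfies (W).

\step{CONDITION (N):}

We show that $\{f_N\}$ satisfies (N) with $m=2$. Let $\alpha$ and $\beta$ be legal rays beginning with $x_1$ and $x_r$ respectively. They need not be positive. We first claim:
\begin{itemize}
\item[$(*)$] The rays $f_N(\alpha)$ and $f_N(\beta)$ separate within their first $|U_N|+1$ letters. They separate at a legal turn unless $f_N(\alpha)$ begins with $U_Nx_r$.
\end{itemize}
The ray $f_N(\beta)$ begins with $U_Nx_1$. The ray $f_N(\alpha)$ begins with the letter $x_2$, and the positive letter $x_1$ can occur in it only inside a later block $U_Nx_1V$. So $x_1$ is not among the first $|U_N|+1$ letters of $f_N(\alpha)$, and the rays separate in this range. At the point of separation, $f_N(\beta)$ continues with a positive letter. If the turn is illegal, it must therefore be $\{x_1,x_r\}$, with $x_1$ belonging to $f_N(\beta)$. This happens only after the whole of $U_N$ has been read, which proves $(*)$.

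If the turn is legal, it remains so after a second map $f_{N'}$ is applied. In the exceptional case, delete the common segment $U_N$. What remains is a legal ray $\beta'$ beginning with $x_r$ and a legal ray $\alpha'$ beginning with $x_1V$, and so with $x_1x_r$. Now $f_{N'}(\alpha')$ begins with $x_2U_{N'}$. This word has the same length as $U_{N'}x_r$, but has one more occurrence of $x_2$, because $r\geq3$. So $(*)$ shows that $f_{N'}(\alpha')$ and $f_{N'}(\beta')$ separate at a legal turn.

The turn $\{\bar x_1,\bar x_r\}$ is handled by the same argument, using $f_N(\bar x_r)=\overline V\,\bar x_1\overline{U_N}$. The images separate at a legal turn unless $f_N(\alpha)$ begins with $\overline V\bar x_r$. In that case the ray $\alpha'$ begins with $\bar x_1\bar x_r$. Its image begins with $\bar x_2\overline V$, which differs from $\overline V\bar x_r$.

\step{LENGTH MEASURES:}

Let $\ell$ be a length vector and put $a_s=\ell_s(x_r)$. The equations for the petals $x_i$ with $i<r$ say that $\ell_t(x_i)=a_{t+r-i}$. The equation for $x_r$ becomes
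\begin{equation}\label{E:RecA}
a_s=\sum_{d=1}^rm_{r+1-d}(N_{s+1})\,a_{s+d}.
\end{equation}
Thus length vectors correspond linearly and bijectively to nonnegative solutions of \eqref{E:RecA}.

We apply Lemma \ref{L:Count} with $k=p$. Here
\[
w_t=\sum_{d=1}^rm_{r+1-d}(N_{t-d+1})\,w_{t-d}\qquad(t\geq r).
\]
By \eqref{E:Mult}, the coefficient with $d=p$ lies between $N_{t-p+1}$ and $5N_{t-p+1}$. Those with $d<p$ are at most $3$, and those with $d>p$ are at most $5N_{t-p}$. It follows that $N_{t-p+1}\leq w_t\leq5rN_{t-p+1}w_{t-1}$. By induction and \eqref{E:Growth},
\[
w_{t-1}\leq(5r)^tN_1\cdots N_{t-p}\leq(5r)^tN_{t-p+1}^{1/2}.
\]
Since $N_{t-p}\leq N_{t-p+1}^{1/3}$, we obtain
\[
\epsilon_t\leq\frac{5rN_{t-p}\,w_{t-1}}{w_t}\leq(5r)^{t+1}N_{t-p+1}^{-1/6},
\]
which is summable. So the cone of length vectors is isomorphic to $\R_{\geq0}^p$.

Fix any nonzero length vector and let $T$ be the limit tree. By Proposition \ref{P:Arational} it is free, arational, and nongeometric. By Proposition \ref{P:Length} it has exactly $p$ ergodic length measures.

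\step{DUAL CURRENTS:}

Let $(\nu_t)$ be a weight vector and put $b_s=\nu_s(x_1)$. With the convention $\nu_t(x_{r+1})=0$, the defining equations are
\[
\nu_{t-1}(x_i)=\nu_t(x_{i+1})+m_{i+1}(N_t)\,b_t\qquad(1\leq i\leq r).
\]
They are equivalent to $\nu_s(x_i)=\sum_{d=1}^{r+1-i}m_{i+d}(N_{s+d})\,b_{s+d}$ for all $s$ and $i$. For $i=1$ this reads
\begin{equation}\label{E:RecB}
b_s=\sum_{d=1}^rm_{d+1}(N_{s+d})\,b_{s+d}.
\end{equation}
Thus weight vectors correspond linearly and bijectively to nonnegative solutions of \eqref{E:RecB}.

We apply Lemma \ref{L:Count} with $k=q$. Now
\[
w_t=\sum_{d=1}^rm_{d+1}(N_t)\,w_{t-d}\qquad(t\geq r).
\]
By \eqref{E:Mult}, the coefficient with $d=q$ is at least $N_t$, those with $d<q$ are at most $3$, and all are at most $5N_t$. As before, $w_{t-1}\leq(5r)^tN_t^{1/2}$. We also have $w_t\geq N_tw_{t-q}\geq N_tN_{t-q}$ for $t\geq2r$. For such $t$, the share of $w_t$ contributed by a term with $d<q$ is at most
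\[
\frac{3w_{t-1}}{N_t}\leq3(5r)^tN_t^{-1/2},
\]
and the share contributed by a term with $d>q$ is at most
\[
\frac{5N_t\,w_{t-q-1}}{N_tN_{t-q}}\leq5(5r)^tN_{t-q}^{-1/2}.
\]
Hence $\epsilon_t\leq(5r)^{t+1}N_{t-q}^{-1/2}$, which is summable. So the cone of weight vectors is isomorphic to $\R_{\geq0}^q$. By Proposition \ref{P:Currents}, the tree $T$ has exactly $q$ ergodic dual currents.
\end{proof}

\begin{rk}
By Proposition \ref{P:Arational}, each of these trees has a single orbit of branch points, of valence $2r-2$. In the normalization of \cite{p13}, the index list is $(2-r)$ for every choice of $p$ and $q$. So the index list determines neither number.
\end{rk}

\begin{secondthm}
\emph{For $r,p,q$ as in Theorem \ref{T:Main}, there is an unfolding sequence in $CV_r$ whose lamination carries exactly $q$ ergodic currents and which has exactly $p$ accumulation points in $\partial CV_r$. In particular, in every rank $r\geq 3$, some unfolding sequence with uniquely ergodic lamination does not converge.}
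\end{secondthm}

\begin{proof}
We keep the notation of the previous proof. Let $X_t$ be the rose $T_t/F_r$ with the new edge lengths $\lambda_t(e)=|G_t(e)|$. The maps $g_t\colon X_t\to X_{t-1}$ form an unfolding sequence. Its lamination is $\Lambda$, which carries exactly $q$ ergodic currents by Proposition \ref{P:Currents} and the count above.

Let $c$, $w$, and $J$ now refer to \eqref{E:RecA}. For large $t$, define $a^t$ by setting $a^t_{t+1+r-i}=\lambda_{t+1}(x_i)$ for $1\leq i\leq r$ and solving \eqref{E:RecA} downward for $s\leq t$. Then
\[
a^t_t\geq a^t_{t+r}=\lambda_{t+1}(x_1)\geq N_{t+1}.
\]
The terms of $J_{t+1}(a^t)$ with $s=t$ add up to $w_ta^t_t$. There are at most $r^2$ other terms. In each of them $s<t$, so $w_s\leq w_t$ and $c(s,d)\leq5N_t\leq5N_{t+1}^{1/3}$. Also $s+d<t+r$, so for some $i\geq2$ we have
\[
a^t_{s+d}=\lambda_{t+1}(x_i)=\lambda_t(x_{i-1})\leq(5r)^tN_1\cdots N_t\leq(5r)^tN_{t+1}^{1/2}.
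\]
Consequently
\[
1\leq\frac{J_{t+1}(a^t)}{w_ta^t_t}\leq1+5r^2(5r)^tN_{t+1}^{-1/6}\longrightarrow1.
\]
By Lemma \ref{L:Count}(2), the rescaled sequences $a^t/J_{t+1}(a^t)$ converge to $a^{(j)}$ as $t\to\infty$ along $t\equiv j\pmod p$.

Let $T^{(j)}$ be the limit tree of the length vector corresponding to $a^{(j)}$. Given $z\neq1$, choose $s$ such that the axis of $z$ in $T_s$ is legal for the gates of $\{f_N\}$. This choice does not depend on the length vector. Let $\gamma$ be the corresponding loop. No cancellation occurs in the later images of $\gamma$, so for $t\geq s$,
\[
\|z\|_{X_{t+1}}=\sum_{i=1}^r\langle x_i,\gamma\rangle\,a^t_{s+r-i},\qquad\|z\|_{T^{(j)}}=\sum_{i=1}^r\langle x_i,\gamma\rangle\,a^{(j)}_{s+r-i}.
\]
Therefore $X_{t+1}$ converges projectively to $T^{(j)}$ along $t\equiv j\pmod p$. By \eqref{E:Short}, the translation lengths of $T^{(j)}$ determine $a^{(j)}$, so these $p$ trees are projectively distinct. For the last statement, take $(p,q)=(2,1)$.
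\end{proof}

\end{document}
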